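\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Infinite time bubbling of the Yang--Mills flow on the four-sphere}
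\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $\SU(2)$ bundle over the round four-sphere carries smooth connections whose Yang--Mills flow blows up at infinite time. Their energy can be arbitrarily close to the threshold below which the flow is known to converge. On the trivial bundle we give explicit cohomogeneity one examples. In one of them the curvature at the poles is asymptotic to $2\sqrt3\,t$, and in others the curvature grows at least exponentially.
\end{abstract}

\maketitle

\section*{Introduction}

The Yang--Mills flow $\partial_tA=-d_A^*F_A$ deforms a connection so as to decrease its energy $\YM(A)=\int|F_A|^2$. In dimension four this energy is conformally invariant and may concentrate at points, in the way described by Struwe and Schlatter \cite{St,Sc}. Waldron \cite{W2} proved that this never happens in finite time. What remains is the behavior as $t\to\infty$. We say that a solution \emph{bubbles} if $\max|F_{A(t)}|\to\infty$ as $t\to\infty$.

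\smallskip

On the round sphere $\Sph^4$ every $\SU(2)$ bundle has energy minimizers, the instantons, and the known results all point to convergence. We use the norm $|\xi|^2=-\tr\xi^2$ on $\mathfrak{su}(2)$, so that an instanton of charge $\kappa$ has energy $8\pi^2|\kappa|$. Dayaprema and Waldron \cite{DW} showed that the flow converges to an instanton whenever the initial energy is less than $8\pi^2(|\kappa|+2)$, and Tribe \cite{Tr} ruled out bubbling for the $\SO(4)$-equivariant flow on the trivial bundle. To our knowledge, it has remained open whether the flow can bubble on $\Sph^4$ at all. We show that it does so on every $\SU(2)$ bundle, and that the threshold in \cite{DW} is sharp.

\begin{main}\label{all}
For every $\kappa\in\Z$ and $\ep>0$ there is a smooth connection $A_0$ on the $\SU(2)$ bundle of charge $\kappa$ over the round $\Sph^4$, with $\YM(A_0)<8\pi^2(|\kappa|+2)+\ep$, whose Yang--Mills flow bubbles.
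\end{main}

The proof combines the equivariant index theorem with a gap theorem of Waldron and Yin \cite{WY}. It does not identify the limit or the rate. For the trivial bundle we give a second, direct argument which needs no bound on the energy and gives much more information.

\smallskip

To describe it, write the complement of the poles $p_\pm$ as $\R\times\Sp(1)$, with metric $\sech^2\! s\,(ds^2+g_{\Sph^3})$, and let $q^{-1}dq=\theta_1i+\theta_2j+\theta_3k$ be the Maurer--Cartan form. We consider connections
\begin{equation}\label{ansatz}
A=a(s)\,\theta_1 i+b(s)\,(\theta_2 j+\theta_3 k),\qquad (a,b)\to(1,\pm1)\ \text{ as } s\to\pm\infty .
\end{equation}
They live on the trivial bundle, and are the invariant connections for a certain lift of the cohomogeneity one action of $G=\Sp(1)\times\Pin(2)$ on $\Sph^4$.

\begin{main}\label{invariant}
No smooth connection of the form \eqref{ansatz} is Yang--Mills, and the Yang--Mills flow of every one of them bubbles.
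\end{main}

Bubbling can take place at both poles or at only one, and the rates are very different.

\begin{main}\label{rates}
\begin{itemize}
\item[(a)] Let $A_0$ be given by $a=\frac12(1+\tanh^2 s)$ and $b=\tanh s$. Away from the poles its flow converges to a flat connection. An instanton forms at one pole and an anti-instanton at the other, both at scale $(2t)^{-1/2}$, and
$$|F_{A(t)}|(p_\pm)=\bigl(2\sqrt3+o(1)\bigr)\,t .$$
\item[(b)] There is a non-empty $C^1$ open set of smooth connections of the form \eqref{ansatz} whose flow converges, away from the poles, to an instanton of charge $\pm1$. The remaining energy $8\pi^2$ concentrates at $p_+$, and $\max|F_{A(t)}|\ge c\,e^{\nu t}$ for some $c,\nu>0$.
\end{itemize}
\end{main}

The mechanism is that the symmetry forces an instanton and an anti-instanton into a relative position in which they repel each other.

\smallskip

Infinite time bubbling has been studied before on non-compact spaces. Following the work on the equivariant flow in \cite{SSTZ,GS}, Sire, Wei and Zheng \cite{SWZ} constructed such solutions on $\R^4$ by gluing, see also \cite{SWZZ}. That the sign of the interaction between an instanton and an anti-instanton depends on the gluing parameter goes back to Taubes \cite{Ta}. It underlies the obstructions to bubbling sequences of Yang--Mills connections in \cite{Y,WY}. The reduction of $\Sp(1)$ invariant connections to a particle in a potential was used by Parker \cite{Pa}, and the equivariant index was used to restrict invariant instantons by Austin and Furuta \cite{Au,Fu}. Our rate estimates adapt techniques from the harmonic map flow and from scalar gradient flows, namely barriers as in \cite{AHM} and inequalities between energy and dissipation as in \cite{To,OR}.

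\smallskip

In Section 1 we reduce the flow of \eqref{ansatz} to a parabolic system in one space variable. In Section 2 we classify its stationary solutions and deduce Theorem~\ref{invariant}. The two parts of Theorem~\ref{rates} are proved in Sections 3 and 4. Section 5, which is independent of these, contains the proof of Theorem~\ref{all}.

\section{Preliminaries}

Background on Yang--Mills theory can be found in \cite{DK}. We use two facts about the flow on a closed four-manifold.
\begin{itemize}
\item[(F1)] Every smooth initial connection has a unique smooth solution, defined for all $t\ge0$, see \cite{St,W2}. By uniqueness, the solution inherits all symmetries of $A_0$.
\item[(F2)] If $\max|F_{A(t_j)}|$ is bounded along a sequence $t_j\to\infty$, then for some times $t_j'\to\infty$ the connections $A(t_j')$ converge smoothly, after gauge transformations, to a Yang--Mills connection on the same bundle. Indeed, the curvature stays bounded for a definite time after $t_j$, and one applies the derivative estimates and Uhlenbeck compactness, see \cite{Sc,W1}.
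\end{itemize}

\subsection{The bundle}
We identify $\SU(2)$ with $\Sp(1)\subset\Quat$, and let $\Pin(2)$ be the normalizer of the circle $e^{i\vartheta}$. An element $(g,h)\in G$ acts on the trivial bundle $\R\times\Sp(1)\times\Quat$ by
$$(s,q,\psi)\mapsto(s,gqh^{-1},h\psi).$$
Conjugation by $\Pin(2)$ fixes no non-zero vector in $\im\Quat$, and it commutes only with the matrices $\operatorname{diag}(a,b,b)$. Hence the invariant connections are exactly $a\,\theta_1i+b\,(\theta_2j+\theta_3k)$, where $a$ and $b$ are functions of $s$.

Near $p_\pm$ we use the coordinate $x=rq\in\Quat$ with $r=e^{-|s|}$. We extend the bundle over the poles by the trivializations $\psi_+=q\psi$ and $\psi_-=qi\psi$. The action extends smoothly, since $(g,h)$ acts on $\psi_+$ by $g$ and on $\psi_-$ by $\pm g$. The clutching function $q\mapsto -qiq^{-1}$ is not onto, so the bundle is trivial.

As in \cite{VZ}, the smoothness conditions at the poles can be read off from the weights of a circle on a 2-plane.

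\begin{lemma}\label{smooth}
An invariant connection is smooth at $p_\pm$ if and only if
$$\pm b=1+r^2\phi_1(r^2),\qquad a\mp b=r^4\phi_2(r^2)$$
for some smooth functions $\phi_1,\phi_2$.
\end{lemma}
\begin{proof}
Conjugation by $i$ replaces $b$ by $-b$, so it is enough to consider $p_+$. In the trivialization $\psi_+$ the connection is
$$q(A-q^{-1}dq)q^{-1}=\frac{b-1}{r^2}\,\im(dx\,\bar x)+\frac{a-b}{r^4}\,\langle\bar x\,dx,i\rangle\,xi\bar x .$$
Thus the conditions are sufficient. Conversely, assume that this form is smooth. Evaluating it on the constant vector field $j$ along the real axis shows that $(b-1)/r$ extends to a smooth odd function. So the first term is smooth, and hence also the second. On the 2-plane $x=re^{j\vartheta}$, the value of the second term on the constant vector field $i$ is $\frac{a-b}{2r}(e^{3j\vartheta}+e^{j\vartheta})\,i$. Its component of weight $3$ is smooth, which means that $(a-b)/r=r^3\phi_2(r^2)$.
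\end{proof}

\subsection{The reduced flow}
Write $u=(a,b)$ and $\one=(1,1)$, and give $\R^2$ the inner product $\langle u,v\rangle=u_1v_1+2u_2v_2$. A prime denotes the derivative in $s$. Since $d\theta_1=-2\,\theta_2\wedge\theta_3$, and cyclically, the curvature is
\begin{align*}
F_A={}&\bigl(a'\,ds\wedge\theta_1-2(a-b^2)\,\theta_2\wedge\theta_3\bigr)i
+\bigl(b'\,ds\wedge\theta_2-2b(1-a)\,\theta_3\wedge\theta_1\bigr)j\\
&+\bigl(b'\,ds\wedge\theta_3-2b(1-a)\,\theta_1\wedge\theta_2\bigr)k .
\end{align*}
Hence
\begin{equation}\label{norm}
|F_A|^2=2\cosh^4\! s\;e(u),\qquad \YM(A)=4\pi^2E(u),\qquad E(u)=\int_\R e(u)\,ds,
\end{equation}
where
$$e(u)=|u'|^2+V(u),\qquad V=4(a-b^2)^2+8b^2(1-a)^2 .$$
In the notation of Lemma~\ref{smooth} this gives $|F_A|(p_\pm)=\sqrt3\,|\phi_1(0)|$.

The squared $L^2$ norm of a variation $\dot u$ is $4\pi^2\int\sech^2\!s\,|\dot u|^2ds$, and $d_A^*F_A$ is again invariant. So the Yang--Mills flow becomes
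\begin{equation}\label{flow}
\sech^2\! s\;u_t=R(u):=u''-f(u),
\end{equation}
where
$$f=\tfrac12\operatorname{grad}V=\bigl(4a+4(2a-3)b^2,\ 4b(1-3a+a^2+b^2)\bigr).$$
The function $V$ is proper, and its zeros are $(0,0)$ and $(1,\pm1)$. The derivative $Df$ equals $4I$ at the origin and has eigenvalues $4$ and $16$ at $(1,\pm1)$. Moreover $Df(\one)\one=4\cdot\one$. We will also need the following signs:
\begin{equation}\label{signs}
\begin{gathered}
f_1<0\ \text{ if } a<0,\qquad f_1>0\ \text{ if } a>1 \text{ and } a\ge|b|,\\
bf_2>0\ \text{ if } |b|>1\text{ and }|b|\ge a.
\end{gathered}
\end{equation}
The second is clear if $2a\ge3$, and otherwise $f_1\ge4a(1-a)(1-2a)$. The third follows from $f_2=4b\,((1-a)^2+b^2-a)$.

Along a solution of \eqref{flow} set
$$D(t)=\int\sech^2\!s\,|u_t|^2ds=\int\cosh^2\!s\,|R(u)|^2ds,\qquad C(t)=\int e(u)\tanh s\,ds,$$
and let $H=|u'|^2-V$. Then $\partial_te=2\langle u',u_t\rangle'-2\sech^2\!s\,|u_t|^2$ and $H'=2\sech^2\!s\,\langle u',u_t\rangle$. Integrating, we obtain
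\begin{equation}\label{monotone}
\dot E=-2D,\qquad \dot C=-2\int\sech^2\!s\,|u_t|^2\tanh s\,ds,\qquad |\dot C|\le-\dot E .
\end{equation}

\begin{lemma}\label{limits}
Every sequence $t_j\to\infty$ has a subsequence along which $u(s,t_j+t)$ converges in $C^\infty_{loc}(\R^2)$ to a solution of $u''=f(u)$ with finite energy, independent of $t$.
\end{lemma}
\begin{proof}
Each unit interval contains a point with $V\le E$, and on it the oscillation of $u$ is at most $\sqrt E$. Since $V$ is proper, $u$ is uniformly bounded. Interior parabolic estimates give a convergent subsequence. The limit is stationary since $\int_0^\infty D\,dt<\infty$.
\end{proof}

Finally, let $\varphi(y)=1/(1+e^{-2y})$, so that $\varphi'=2\varphi(1-\varphi)$ and $\varphi\,e^{-2y}=1-\varphi$. The curves
$$\Phi(y)=(\varphi(y),\varphi(y)),\qquad \Psi(y)=(\varphi(-y),-\varphi(-y))$$
are stationary solutions with $E=2$. By the formula for $F_A$, one of them is self-dual and the other is anti-self-dual. The translate $\Phi(s-\sigma)$ is the basic instanton with scale $e^{-\sigma}$ in the coordinate $x$ at $p_+$. The linearization $L=-\partial_y^2+Df(\Phi)$ splits as
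\begin{equation}\label{split}
\begin{split}
L\bigl(\xi\,\one+\zeta\,(2,-1)\bigr)={}&\bigl(-\xi''+4(1-6\varphi+6\varphi^2)\xi\bigr)\one\\
&+\bigl(-\zeta''+4(1+3\varphi)\zeta\bigr)(2,-1).
\end{split}
\end{equation}
The first operator annihilates the positive function $\varphi'$, and the second is positive. Hence $L\ge0$ on $H^1(\R)$, with kernel spanned by $\Phi'$. From \eqref{split} we also get
\begin{equation}\label{tail}
L(e^{-2y}\one)=-24(1-\varphi)^2\,\one .
\end{equation}

\section{Invariant Yang--Mills connections}

In this section we show that the only stationary solutions are the obvious ones.

\begin{proposition}\label{classify}
A solution of $u''=f(u)$ on $\R$ with finite energy is either a zero of $V$, or is obtained from $\Phi$ by a translation and the reflections $s\mapsto-s$ and $b\mapsto-b$.
\end{proposition}
\begin{proof}
As in Lemma~\ref{limits}, $u$ is bounded. Then $u''$ and $u'$ are bounded, and so $e(u)\to0$ at both ends. Thus $u$ tends to zeros of $V$, and the conserved quantity $H$ vanishes:
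\begin{equation}\label{H}
a'^2+2b'^2=V .
\end{equation}
By \eqref{signs} and the maximum principle, $0\le a\le1$ and $|b|\le1$.

If $b\equiv0$, then $a''=4a$ and $u\equiv0$. So assume that $b\not\equiv0$, and consider $z=a-|b|$. It tends to $0$ at both ends, and away from the zeros of $b$ it satisfies
\begin{equation}\label{z}
z''=4\bigl(1+|b|(3-z)\bigr)z,\qquad 1+|b|(3-z)\ge1 .
\end{equation}
If $b$ has no zero, it follows that $z\equiv0$. Then \eqref{H} reads $a'^2=4a^2(1-a)^2$, and $u$ is one of the solutions listed.

It remains to exclude zeros of $b$. They are simple, since $b$ solves a linear equation $b''=Qb$. Here $Q=4(1-3a+a^2+b^2)\ge-4$, so by Sturm comparison any two zeros are at least $\ell=\pi/2$ apart. At a zero we have $b'\ne0$, and \eqref{H} gives $z=a>0$. Hence $M=\max z$ is positive. By \eqref{z} it is attained at a zero of $b$, which we may assume is $s=0$.

On $[0,\ell]$ we compare $z$ with $\bar z=M\cosh(2s-\ell)/\cosh\ell$. This function solves $\bar z''=4\bar z$ and equals $M$ at both endpoints. By \eqref{z}, $z-\bar z$ has no positive interior maximum. Hence $z\le\bar z$, and $z'(0+)\le-2M\tanh\ell$. In the same way $z'(0-)\ge2M\tanh\ell$. Therefore
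$$2|b'(0)|=z'(0-)-z'(0+)\ge4M\tanh(\pi/2).$$
On the other hand, \eqref{H} gives $2b'(0)^2\le4M^2$. Together these imply $2\tanh(\pi/2)\le\sqrt2$, which is false since $\tanh(\pi/2)>0.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariant}]
None of the solutions in Proposition~\ref{classify} joins $(1,-1)$ to $(1,1)$. This proves the first claim. For the second, suppose that $|F_{A(t_j)}|\le M$ along a sequence $t_j\to\infty$. By \eqref{norm} we have $|u'|\le4Me^{-2|s|}$ at these times, and hence
\begin{equation}\label{ends}
|u(s,t_j)-(1,\pm1)|\le2Me^{-2|s|}\qquad\text{for }\pm s\ge0 .
\end{equation}
The limit in Lemma~\ref{limits} then joins $(1,-1)$ to $(1,1)$, a contradiction.
\end{proof}

\begin{remark}
The stationary equation is conformally invariant. Hence Theorem~\ref{invariant} holds, with the same proof, for every $G$ invariant metric in the conformal class of the round metric.
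\end{remark}

\section{Bubbling at both poles}

By Lemma~\ref{smooth}, the connection in Theorem~\ref{rates}(a) is smooth, since $a\mp b=\frac12(1\mp b)^2$. So part (a) is a special case of the following.

\begin{proposition}\label{two}
Let $u_0=(a_0,b_0)$ define a smooth connection \eqref{ansatz} whose curvature does not vanish at the poles. Assume that $a_0$ is even with $0<a_0<1$, and that $b_0$ is odd with $b_0'(0)>0$ and $0<b_0<1$ for $s>0$. Then, as $t\to\infty$,
$$\sup_{s\ge0}\,\bigl|u(s,t)-\Phi(s-\tfrac12\log 2t)\bigr|\to0,\qquad t^{-1}|F_{A(t)}|(p_\pm)\to2\sqrt3 .$$
\end{proposition}

By (F1), $a$ stays even and $b$ stays odd, so we can work on $s\ge0$. Inequalities between vectors are meant componentwise. The maximum principle and \eqref{signs} give $0\le u\le\one$. Furthermore $a(0,t)<1$, since $a_t=a''-4<0$ at a maximum with $u=(1,0)$.

Every limit in Lemma~\ref{limits} has $b(0)=0$, and hence vanishes by Proposition~\ref{classify}. Thus $u(\cdot,t)\to0$ locally uniformly. In particular $\sup_ta(0,t)<1$.

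\subsection{A comparison principle}
Let $\tilde f$ be obtained from $f$ by replacing $b^2$ with $\max(b,0)^2$ in the first component. Set
$$\cN(v)=\sech^2\! s\;v_t-v''+\tilde f(v),$$
so that $\cN(u)=0$ on $s\ge0$.

\begin{lemma}\label{compare}
Let $v$ be smooth on $[0,\infty)\times[t_0,t_1]$, with $v_1\le2$ and $v\to\one$ uniformly as $s\to\infty$. Assume that
\begin{itemize}
\item[(i)] $\cN(v)\ge0$, and $v\ge u$ at $t=t_0$,
\item[(ii)] $v_2(0,t)\ge0$, and either $v_1(0,t)\ge a(0,t)$ or $v_1'(0,t)<0$.
\end{itemize}
Then $v\ge u$. If all inequalities in (i) and (ii) are reversed, then $v\le u$.
\end{lemma}
\begin{proof}
Changing one variable at a time, we write $\tilde f(v)-\tilde f(u)=M(v-u)$ with a bounded matrix $M$ whose off-diagonal entries are
$$M_{12}=4(2a-3)\frac{\max(v_2,0)^2-b^2}{v_2-b}\le0,\qquad M_{21}=4b(v_1+a-3)\le0 .$$
As $s\to\infty$ we have $M\one\to4\cdot\one$. Hence $\cosh^2\!s\,M\one\ge-K\one$ for some constant $K$.

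Let $w=v-u+\ep e^{(K+1)t}\one$. If $w$ is not always positive, there is a first time at which a component $w_i$ vanishes, and this happens at a finite $s$. By (ii) and $a'(0,t)=b(0,t)=0$, we have $s>0$. At this point $w_i''\ge0$ and $(Mw)_i\le0$, so (i) gives $\partial_tw_i\ge\ep e^{(K+1)t}>0$. This is a contradiction. The claim follows as $\ep\to0$, and the reversed case is the same.
\end{proof}

\begin{lemma}\label{push}
For every $\sigma_0$ there is a time $t$ with $u(s,t)\le\Phi(s-\sigma_0)$ for all $s\ge0$.
\end{lemma}
\begin{proof}
The hypotheses on $u_0$ and Lemma~\ref{smooth} imply that $\one-u_0\ge c\,e^{-2s}\one$ for some $c>0$. If $\sigma_*<\sigma_0$ is sufficiently negative, Lemma~\ref{compare} therefore gives $u\le\Phi(s-\sigma_*)$ for all $t$.

Now let $y=s-\sigma(t)$, where $\sigma$ increases from $\sigma_*-1$ to $\sigma_0$ with speed $\ep^2$, and set
$$v=\Phi(y)-\ep e^{-2y}\one.$$
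Since $\sigma$ stays in a fixed interval, $e^{-2y}$, $\varphi'(y)$ and $\sech^2\!s$ are all $O(1-\varphi(y))$ on $s\ge0$. For small $\ep$ we thus have $v\ge c_1\one$, with $c_1>0$ independent of $\ep$, and by \eqref{tail}
$$\cN(v)=\bigl(24\ep+O(\ep^2)\bigr)(1-\varphi)^2\,\one\ge0 .$$
Initially $v\ge\Phi(s-\sigma_*)$. We start $v$ at a time after which $a(0,t)<c_1$. Then Lemma~\ref{compare} applies, and at the final time $u\le v\le\Phi(s-\sigma_0)$.
\end{proof}

\subsection{The barriers}
The function $\zeta_0=e^{2y}+e^{4y}$ solves $\zeta''=4(1+3\varphi)\zeta$. A second solution is $\zeta=4\zeta_0\int_y^\infty\zeta_0^{-2}$. It is $O(e^{-4y})$ as $y\to+\infty$ and equals $e^{-2y}+O(1)$ as $y\to-\infty$, and the same expansions hold after differentiation. Set
$$w=-\tfrac13e^{-2y}\one+\tfrac23\,\zeta(y)\,(2,-1).$$
Then $|w|+|w'|=O(e^{-2y})$, and $Lw=8(1-\varphi)^2\one$ by \eqref{split} and \eqref{tail}.

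Fix $0<\eta\le\frac18$. For each sign, let $\sigma(t)$ solve
$$\dot\sigma=(1\mp4\eta)\rho,\qquad \text{where } \rho=e^{-2\sigma},$$
with $\rho$ small, and let $y=s-\sigma(t)$. Define
$$v_0^\pm=\Phi(y)+\rho^2\bigl(w(y)\pm\eta e^{-2y}\one\bigr).$$
We will use the identities
\begin{equation}\label{rho}
\rho^2e^{-2y}=\rho\,e^{-2s}=\rho\,(\rho+e^{-2s})(1-\varphi),\qquad 4e^{-2s}\varphi'=8\rho(1-\varphi)^2 .
\end{equation}
On any bounded interval in $s$ we have, in $C^1$,
\begin{equation}\label{outer}
v_0^\pm=\rho\,\bigl(e^{2s}+(1\pm\eta)e^{-2s},\ e^{2s}-(1\mp\eta)e^{-2s}\bigr)+O(\rho^2).
\end{equation}
Since $\varphi\ge\rho/2$ on $s\ge0$, we also have $v_0^\pm>0$ for $s\ge s_1$, where $s_1$ is an absolute constant.

We now estimate the terms of $\cN(v_0^\pm)$ on $s\ge0$, with absolute constants.
\begin{itemize}
\item The time derivative of $\Phi(y)$ contributes $-8(1\mp4\eta)\rho^2(1-\varphi)^2(1+O(e^{-2s}))\one$.
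\item The linear term is $\rho^2L(w\pm\eta e^{-2y}\one)=(8\mp24\eta)\rho^2(1-\varphi)^2\one$.
\item The remaining time derivative and the non-linear terms of $f$ are $O(\rho^4e^{-4y})$.
\item The difference $\tilde f-f$ vanishes for $s\ge s_1$, and is $O(\rho^2)$ for $s\le s_1$.
\end{itemize}
By \eqref{rho}, there is thus an absolute constant $K$ such that
$$\pm\cN(v_0^\pm)\ge\rho^2(1-\varphi)^2\bigl(8\eta-K\rho-Ke^{-2s}\bigr)\one .$$

To absorb the last term, choose a smooth function $\chi\ge0$ with bounded support in $[0,\infty)$ such that $\chi\ge K$ wherever $Ke^{-2s}\ge\eta$. Let $h$ be the solution of $h''-4h=\chi$ which vanishes for large $s$, and set
$$v^\pm=v_0^\pm\mp\rho^2h(s)\,\one .$$
On the support of $h$ we have $D\tilde f(v^\pm)=4I+O(\rho)$ and $\varphi=O(\rho)$. So the correction changes $\pm\cN$ by $\rho^2\chi\one+O(\rho^3)$ there, and not at all elsewhere. Hence, once $\rho$ is small in terms of $\eta$,
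$$\cN(v^+)\ge0\ge\cN(v^-).$$
The expansion \eqref{outer} also holds for $v^\pm$. It shows that
$$v_2^\pm(0)=\pm\eta\rho+O(\rho^2),\qquad (v_1^\pm)'(0)=\mp2\eta\rho+O(\rho^2),$$
so both barriers satisfy the boundary conditions in Lemma~\ref{compare}.

\begin{proof}[Proof of Proposition~\ref{two}]
We first check that $v^-\le u_0$ if the initial value of $\rho$ is small. On a fixed bounded interval this follows from \eqref{outer}, since $a_0>0$, $b_0\ge cs$ and $v_2^-(0)<0$ there. For large $s$, \eqref{rho} gives
$$\one-v^-\ge\tfrac12(1-\varphi)\one\ge\tfrac14\min(1,e^{-2s}/\rho)\one\ge\one-u_0 .$$

Next fix a small initial value of $\rho$ for $v^+$. Then $v^+>0$ on $[0,\infty)$ and $\one-v^+=O(e^{-2s})$. So $v^+\ge\Phi(s-\sigma_0)$ for some $\sigma_0$, and by Lemma~\ref{push} we can start $v^+$ above $u$ at some time.

Lemma~\ref{compare} now gives $v^-\le u\le v^+$ for all large $t$. The parameters of the two barriers satisfy $\rho^{-1}=2(1\mp4\eta)t+O(1)$. Moreover $v^\pm-\Phi(y)=O(\rho)$ uniformly on $s\ge0$, and
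$$\lim_{s\to\infty}e^{2s}(1-v_2^\pm)=\rho^{-1}+O(\rho).$$
Since $\eta$ is arbitrary and $|F_A|(p_+)=\sqrt3\,\lim_{s\to\infty}e^{2s}(1-b)$, both claims follow.
\end{proof}

\section{Bubbling at one pole}

We now drop the reflection symmetry. There is then no comparison principle, and we use the energy instead. Let
$$U_{\sigma,\tau}=\Phi(s-\sigma)+\Psi(s-\tau).$$

\begin{lemma}\label{chain}
Assume that $E(u_0)<8$. Then $E\to4$ as $t\to\infty$. If $t_j\to\infty$ and $D(t_j)\to0$, then along a subsequence there are $\sigma_j,\tau_j$ with $\sigma_j-\tau_j\to\infty$ and $\|u(t_j)-U_{\sigma_j,\tau_j}\|_{H^1(\R)}\to0$.
\end{lemma}
\begin{proof}
Let $u_j=u(\cdot,t_j)$. Since $\|R(u_j)\|_{L^2}^2\le D(t_j)\to0$, any sequence of translates of the $u_j$ subconverges in $C^1_{loc}$ to one of the solutions in Proposition~\ref{classify}. Each non-constant limit has energy $2$. So, after passing to a subsequence, we can choose a maximal finite family of mutually divergent sequences of centers with non-constant limits.

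Remove an interval of length $\ell$ around each center. By maximality, if $\ell$ and then $j$ are large, $u_j$ is uniformly $C^1$ close to a zero $u_*$ of $V$ on each remaining interval $J$. There $\langle f(u_j),u_j-u_*\rangle\ge3|u_j-u_*|^2$. Pairing $R(u_j)$ with $u_j-u_*$ gives
$$\int_J|u_j'|^2+2|u_j-u_*|^2\le\sum_{\partial J}|u_j'|\,|u_j-u_*|+\|R(u_j)\|_{L^2}^2 ,$$
and the right hand side is arbitrarily small.

Thus the limits form a chain from $(1,-1)$ to $(1,1)$ which carries all the energy. Each link joins the origin to one of $(1,\pm1)$, so the number of links is even and positive. Since $E<8$ there are exactly two, namely $\Psi$ followed by $\Phi$. Finally, such sequences $t_j$ exist and $E$ is monotone by \eqref{monotone}, so $E\to4$.
\end{proof}

By \eqref{monotone}, $C(t)$ has a limit $C_\infty$ with $|C_\infty-C(0)|\le E(u_0)-4$. Hence the condition
\begin{equation}\label{open}
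|C(0)-2|+E(u_0)<6
\end{equation}
implies that $E(u_0)<8$ and $0<C_\infty<4$. It is a $C^1$ open condition.

To see that it can be satisfied, let
$$m(\sigma)=\int6\,\varphi'(s-\sigma)^2\tanh s\,ds$$
be the value of $C$ for $\Phi(s-\sigma)$, and also for $\Psi(s-\sigma)$. This function is odd and increases strictly from $-2$ to $2$. Now cut off $\Psi(s)$ and $\Phi(s-\sigma)$ near $s=\sigma/2$ and join them. The result is smooth by Lemma~\ref{smooth}, and $E\to4$, $C\to2$ as $\sigma\to\infty$. So Theorem~\ref{rates}(b) follows from the next result.

\begin{proposition}\label{one}
Assume \eqref{open}. Then $u(\cdot,t)\to\Psi(s-\tau_\infty)$ in $C^\infty_{loc}(\R)$, where $m(\tau_\infty)=C_\infty-2$. The energy $8\pi^2$ concentrates at $p_+$ and none at $p_-$. Moreover $\max|F_{A(t)}|\ge c\,e^{\nu t}$ for some $c,\nu>0$.
\end{proposition}
\begin{proof}
In Lemma~\ref{chain} we have $m(\sigma_j)+m(\tau_j)\to C_\infty\in(0,4)$. Since $\sigma_j-\tau_j\to\infty$, this forces $\sigma_j\to\infty$ and $\tau_j\to\tau_\infty$. Every late unit time interval contains a time at which $D$ is small, so the first claim follows from Lemma~\ref{limits}. The second follows since $E\to4$ and $C\to m(\tau_\infty)+2$.

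\smallskip

For the rate, consider a late time at which $D$ is small. By Lemma~\ref{chain}, $u=U+v$ with $U=U_{\sigma,\tau}$, where $\sigma$ is large, $\tau$ is close to $\tau_\infty$, and $\|v\|_{H^1}$ is small. Minimizing $\|v\|_{L^2}$ over nearby parameters, we can assume that $v$ is $L^2$ orthogonal to $\Phi'(s-\sigma)$ and $\Psi'(s-\tau)$. Below, $\Phi'$ stands for $\Phi'(s-\sigma)$, and $c$ and $K$ are positive constants independent of the time.

The operator $L_U=-\partial_s^2+Df(U)$ then satisfies
\begin{equation}\label{coercive}
\int\langle L_Uv,v\rangle\ge c\,\|v\|_{H^1}^2 .
\end{equation}
Indeed, suppose that this fails along a sequence with $\sigma\to\infty$ and $\|v\|_{H^1}=1$. Far from $\sigma$ and $\tau$ we have $Df(U)\ge3I$. So the weak limits of $v$ around these two centers lie in the kernels of the non-negative linearizations at $\Phi$ and $\Psi$. By orthogonality both limits vanish. But then the left hand side of \eqref{coercive} is at least $1-o(1)$, a contradiction.

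Let $\alpha=\varphi(s-\sigma)$, $\beta=\varphi(\tau-s)$ and $\delta=e^{-2\sigma}$. Then $U=(\alpha+\beta,\alpha-\beta)$, and a computation gives
\begin{gather*}
R(U)=-8\alpha\beta\,(3-\alpha-\beta,\ \beta-\alpha),\\
\langle R(U),\Phi'\rangle=-8\alpha\beta\alpha'\,(3-3\alpha+\beta)<0 .
\end{gather*}
The sign in the second line expresses the repulsion. We have $\alpha\beta\le K\delta$ and $\|\alpha\beta\|_{L^2}\le K\sqrt\sigma\,\delta$, and therefore
\begin{equation}\label{force}
c\,\delta\le-\int\langle R(U),\Phi'\rangle\le K\delta,\qquad \|R(U)\|_{L^2}+\|L_U\Phi'\|_{L^2}\le K\sqrt\sigma\,\delta .
\end{equation}
Here we used that $L_U\Phi'=(Df(U)-Df(\Phi))\Phi'=O(\alpha\beta)$. Since $\partial_\sigma E(U)=2\int\langle R(U),\Phi'\rangle$ and $E(U)\to4$ as $\sigma\to\infty$, it also follows that $E(U)-4\le K\delta$.

Now $R(u)=R(U)-L_Uv+O(|v|^2)$. Pairing with $v$, and using \eqref{coercive} and \eqref{force}, we get
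$$\|v\|_{H^1}^2\le K(D+\sigma\delta^2).$$
Next we pair with $\Phi'$. Since $\int\sech^2\!s\,|\Phi'|^2\le8\delta$, we have $|\int\langle R(u),\Phi'\rangle|\le\sqrt{8\delta D}$, and hence
$$c\,\delta\le\sqrt{8\delta D}+K(D+\sigma\delta^2).$$
Thus $\delta\le KD$. Expanding $E$ around $U$ now gives
\begin{equation}\label{loj}
e^{-2\sigma}\le KD,\qquad E(u)-4\le KD .
\end{equation}

The second inequality is trivial when $D$ is not small, so it holds at all late times. By \eqref{monotone}, $E-4\le Ke^{-\nu t}$ for some $\nu>0$. Given a large $t$, there is therefore a time $t'\in[t,t+1]$ with $D(t')\le Ke^{-\nu t}$, and
\begin{equation}\label{close}
\int\sech^2\!s\,|u(t')-u(t)|^2ds\le Ke^{-\nu t}.
\end{equation}
Let $\sigma,\tau$ be the parameters at time $t'$. Then $e^{2\sigma}\ge c\,e^{\nu t}$ by \eqref{loj}, and $a(s,t')\le\frac12$ for $s\in[\tau+1,\sigma-1]$.

Let $M=\max|F_{A(t)}|$ and $s_M=\frac12\log 8M$. By Theorem~\ref{invariant} we can assume that $s_M\ge\tau+1$. As in \eqref{ends}, $a(s,t)\ge\frac34$ for $s\ge s_M$. If $s_M\ge\sigma-2$, then $M\ge c\,e^{2\sigma}$. Otherwise $a(t)-a(t')\ge\frac14$ on $[s_M,s_M+1]$, and the left hand side of \eqref{close} is at least $c/M$. In both cases $M\ge c\,e^{\nu t}$.
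\end{proof}

\section{Proof of Theorem~\ref{all}}

For a general charge we replace $G$ by a finite cyclic group. The role of Proposition~\ref{classify} is then played by the following improvement of the gap theorem in \cite{GKS}, which we state in our normalization.

\begin{theorem}[Waldron--Yin \cite{WY}]\label{gap}
For every $\kappa$ there is an $\ep_\kappa>0$ such that every Yang--Mills connection on the $\SU(2)$ bundle of charge $\kappa$ over the round $\Sph^4$ with energy less than $8\pi^2(|\kappa|+2)+\ep_\kappa$ is an instanton.
\end{theorem}

Let $\mathcal D_A$ be the Dirac operator twisted by $A$, with the chirality chosen so that its index is the charge. By the Weitzenb\"ock formula, an instanton has $\coker\mathcal D_A=0$ if $\kappa\ge0$, and $\ker\mathcal D_A=0$ if $\kappa\le0$, see \cite{AHS}. Here flat connections count as instantons.

After a reflection we can assume that $\kappa\ge0$. Let $n=\kappa+2$, and let $\gamma\in\Spin(5)$ be the standard lift of the rotation by $2\pi/n$ in a 2-plane of $\R^5$. Its fixed point set in $\Sph^4$ is a 2-sphere $\Sph^2$ with trivial normal bundle.

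\begin{lemma}\label{index}
For every $\ep>0$ there is a lift of $\gamma$ to the bundle of charge $\kappa$ such that:
\begin{itemize}
\item[(a)] some smooth invariant connection has energy less than $8\pi^2n+\ep$,
\item[(b)] every invariant connection $A$ has $\coker\mathcal D_A\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
We consider $\SU(2)$ bundles $P$ with a lift of $\gamma$ such that $\gamma^n=-1$, and such that $\gamma$ has eigenvalues $e^{\pm\pi i/n}$ over $\Sph^2$. Let $d(P)$ be the degree over $\Sph^2$ of the eigenbundle for $e^{\pi i/n}$. The index of $\mathcal D_A$ is then a virtual representation of $\Z_n$. Since the normal bundle of $\Sph^2$ is trivial, the equivariant index theorem \cite{AS} shows that its character at $\gamma^j$, $0<j<n$, equals $c_j\,d(P)$, where $c_j$ does not depend on $P$.

One such bundle is the half spinor bundle $\Sigma$ of charge $-1$. Its Levi-Civita connection is an instanton. So its index is the negative of a one-dimensional representation of $\Spin(5)$, which must be trivial. Hence $c_j\,d(\Sigma)=-1$.

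Next, let $y_1,\dots,y_n$ be a free orbit of $\Z_n$, and let $\phi$ be the sum of the Green's functions of the conformal Laplacian with these poles. The Levi-Civita connection of the scalar flat metric $\phi^2g$ on $\Sigma$ extends over the points $y_j$ to an instanton $B$ on a bundle $P'$ of charge $n-1$, see \cite{JNR}. It is invariant under $\gamma$. Since $P'=\Sigma$ near $\Sph^2$, we have $d(P')=d(\Sigma)$.

Choose antipodal points $p,p'\in\Sph^2$. Cutting off in radial gauge, which is equivariant, we make $B$ flat near $p$, and the Levi-Civita connection on $\Sigma$ flat near $p'$. This costs arbitrarily little energy. We then move the second connection by a conformal dilation fixing $p$ and $p'$, so that it becomes flat outside a very small ball around $p$. The dilation commutes with $\gamma$ and preserves the energy.

The two connections are now both flat on an annulus around $p$, and in parallel frames $\gamma$ acts by the same constant matrix. So they glue to an invariant connection on a bundle $P$. Energy, charge and degree are additive under this gluing. This proves (a), and shows that $P$ has charge $n-2=\kappa$ and $d(P)=2d(\Sigma)$.

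The character of the index is therefore $n-2$ at the identity and $-2$ at all other elements of $\Z_n$. The trivial representation thus has multiplicity
$$\tfrac1n\bigl(n-2-2(n-1)\bigr)=-1,$$
which proves (b).
\end{proof}

To finish the proof of Theorem~\ref{all}, we can assume that $\ep<\ep_\kappa$. Let $A_0$ be the connection in Lemma~\ref{index}(a). By (F1) its flow is invariant, so $\coker\mathcal D_{A(t)}\ne0$ for all $t$. This condition is gauge invariant and closed under smooth convergence.

Suppose that the flow does not bubble. Then (F2) gives a Yang--Mills connection $A_\infty$ with $\coker\mathcal D_{A_\infty}\ne0$ and energy less than $8\pi^2(\kappa+2)+\ep_\kappa$. By Theorem~\ref{gap} it is an instanton of charge $\kappa\ge0$, so its cokernel vanishes. This contradiction proves Theorem~\ref{all}. \qed

\begin{remark}
Theorem~\ref{gap} is used only in this section. For $\kappa=0$ it is not needed, since the connections constructed after \eqref{open} have energy arbitrarily close to $16\pi^2$ and bubble by Theorem~\ref{invariant}.
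\end{remark}

\end{document}
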